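\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Diagonalized spectral methods in arbitrary dimension]
{Optimally diagonalized spectral methods using Laguerre, Hermite and Legendre functions in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourier-like bases are constructed for elliptic equations on products of half lines, lines and intervals. One explicit basis spans the spectral space of every downward closed index set, and its stiffness matrices have condition number at most $Cd$ in dimension $d$. For Dirichlet problems on half lines and intervals, and for the other cases under a condition on the scaling factors, $d$ can be replaced by the largest number $k$ of nonzero entries of an index. The orders $d$ and $k$ are shown to be optimal for Laguerre functions. The basis transform consists of two-term recurrences. As a consequence, the sparse spectral Galerkin system for $-\Delta u+\gamma u=f$ with $n$ unknowns is solved to accuracy $\varepsilon$ in $O(n\log^{5/2}n\,\log(1/\varepsilon))$ operations, uniformly in the dimension. We also treat equations of higher order and obtain two-sided estimates of the Galerkin error on every such index set.
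\end{abstract}
\maketitle

\section{Introduction}
For periodic problems, one basis serves all spectral discretizations. The Fourier modes are orthogonal in every Sobolev space, so the stiffness matrix is diagonal whichever modes are retained. This matters most in high dimension, where full tensor grids have to give way to hyperbolic crosses or adaptively chosen index sets.

Liu, Wang and Li \cite{LWL} recovered this situation on the half line. They generated Sobolev orthogonal Laguerre functions by a two-term recurrence, and wrote every Galerkin solution as a partial sum of one series. Related methods have since been developed for an interval \cite{ALW}, for other problems on the half line \cite{BP} and for the ball \cite{Pinar}; see \cite{MX} for background. They concern one variable, or problems that reduce to one variable. On product domains, the available approaches are of three kinds:
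\begin{itemize}
\item[(i)] separate the variables, by discrete eigenfunctions \cite{LRT,SW07} or by alternating directions \cite{FT,KOP};
\item[(ii)] orthogonalize the tensor basis along a fixed ordering, exactly \cite{FMPPX} or approximately \cite{CSV};
\item[(iii)] restrict the tensor basis to a sparse index set and solve the resulting system by sparse direct or iterative methods \cite{SW10,SY10,SY12}.
\end{itemize}
The first approach needs a full tensor grid, with $(N+1)^d$ unknowns. The second needs matrix factorizations and is tied to the chosen ordering. For the third, we know of no preconditioner of nearly linear cost with a bound that is uniform in the index set. Such bounds are known for tensor product wavelets \cite{DSS}. They rest on a univariate basis that is orthonormal in $L^2$ and, after scaling, stable in $H^1$. The classical orthonormal functions lack the second property.

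Our first aim is to determine how much of the Fourier picture survives in $d$ variables. We ask for a \emph{hierarchical} basis $\{\psi_\nu\}$: for every downward closed set $\Theta\subset\N^d$, the functions $\psi_\nu$, $\nu\in\Theta$, must span the usual Laguerre, Hermite or Legendre space with index set $\Theta$. We construct such a basis with condition number at most $Cd$, where $C$ is absolute (Theorem \ref{th:d}). A variant has condition number at most $Ck$, where $k\le\min\{d,\log_2|\Theta|\}$ is the largest number of nonzero entries of an index in $\Theta$ (Theorem \ref{th:k}). The variant needs a bound on the scaling factors of those unbounded variables that carry no Dirichlet condition. It yields a solver whose cost is nearly linear in $|\Theta|$ and does not depend on $d$ (Theorem \ref{th:solve}). Both bases also serve for operators with bounded measurable coefficients.

These bounds cannot be improved in order. For Laguerre functions and $d\ge2$, no hierarchical basis is exactly orthogonal. Moreover, for every hierarchical basis, the condition numbers on sets with a given $k\ge3$ have supremum at least $(k-1)(k-2)/(8k)$ (Theorem \ref{th:lower}).

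Our second aim concerns the other theme of \cite{LWL}, a single projection whose error identifies the function spaces with a given rate of convergence. We show that the Galerkin error on any downward closed set is equivalent to the tail of one explicit sequence, formed from the expansion coefficients of the solution and of its first derivatives (Theorems \ref{th:proj} and \ref{th:conv}).

The construction starts from the observation that each univariate stiffness matrix has a triangular factor whose symmetric part is positive semidefinite. Holomorphic functions of these factors preserve all downward closed sets, and von Neumann's inequality bounds them. The problem thus reduces to finding one scalar function on a product of half planes. Holomorphic symbols have long been used to build order-reducing operators that preserve supports in a half space \cite{Eskin} or a quadrant \cite{DS}. Our use of geometrically spaced scales is inspired by multilevel preconditioning \cite{BPX}, although we multiply the levels instead of adding them.

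Section 2 fixes the notation and derives the univariate factors. The bases, their implementation and the resulting spectral methods are given in Section 3. Section 4 contains the convergence analysis, and Section 5 the lower bounds. The results are theoretical: operation counts refer to exact arithmetic, and the absolute constants have not been optimized.

\section{Laguerre, Hermite and Legendre functions}

\subsection{Notations and preliminaries}
For $\mu,\nu\in\N^d$, the inequality $\mu\le\nu$ is understood componentwise. We put $|\nu|=\sum_j\nu_j$ and $\supp\nu=\{j:\nu_j>0\}$, and $e_j$ is the $j$-th unit vector. A \emph{lower set} is a finite set $\Theta\subset\N^d$ that is downward closed: $\mu\le\nu\in\Theta$ implies $\mu\in\Theta$. Examples are the boxes $\{\max_j\nu_j\le N\}$, the sets $\{|\nu|\le N\}$ and the hyperbolic crosses $\{\prod_j(1+\nu_j)\le N\}$. The \emph{interaction order} of $\Theta$ is
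\[
k(\Theta)=\max\big(\{1\}\cup\{|\supp\nu|:\nu\in\Theta\}\big).
\]
At least $2^{|\supp\nu|}$ indices lie below $\nu$. Hence $k(\Theta)\le\min\{d,\log_2|\Theta|\}$ if $|\Theta|\ge2$.

The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function, the $\ell^2$ norm of an array, or the corresponding operator norm. The arrays supported in $\Theta$ form the space $\ell^2(\Theta)$. We write $X\lesssim Y$ if $X\le CY$ with an \emph{absolute} constant $C$, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. The constants in operation counts are absolute as well.

A real matrix $A=(A_{mn})_{m,n\ge0}$ is called \emph{admissible} if it is upper triangular and $(Ac,c)\ge0$ for all finitely supported real $c$. Given admissible matrices $A_1,\dots,A_d$, we let $A_j$ act on the $j$-th index of finitely supported arrays $(c_\nu)_{\nu\in\N^d}$. These operators commute and leave $\ell^2(\Theta)$ invariant for each lower set $\Theta$.

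Let $\HH=\{s\in\mathbb C:\re s\ge0\}$. If $f$ is holomorphic near $\HH^d$, the holomorphic functional calculus defines $f(A)=f(A_1,\dots,A_d)$ consistently on all boxes. On each box $f(A)$ is a polynomial in the $A_j$, so it also preserves every $\ell^2(\Theta)$. We need the following known form of von Neumann's inequality.

\begin{lemma}\label{lm:vn}
Let $f_0,\dots,f_m$ be holomorphic near $\HH^d$, with $\sum_i|f_i|^2\le C$ on $\HH^d$. Then $\sum_i\|f_i(A)c\|^2\le C\|c\|^2$ for all finitely supported $c$.
\end{lemma}
\begin{proof}
We work on a box, where the $A_j$ act on different factors of a tensor product. The Cayley transforms $T_j=(A_j-I)(A_j+I)^{-1}$ are contractions. By the dilation theorem of Sz.-Nagy \cite[Ch.~I]{SNF}, the nonnegative powers of $T_j$ are compressions of the powers of a unitary operator $U_j$. Letting the $U_j$ act on different tensor factors, we obtain commuting unitaries such that every monomial in the $T_j$ is the compression of the same monomial in the $U_j$.

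For $0<t<1$, the functions
\[
f_{i,t}(\zeta)=f_i\Big(\frac{1+t\zeta_1}{1-t\zeta_1},\dots,\frac{1+t\zeta_d}{1-t\zeta_d}\Big)
\]
have absolutely convergent power series on the closed polydisc. The spectral theorem therefore gives $\sum_i\|f_{i,t}(T)c\|^2\le C\|c\|^2$. Since $1$ is not an eigenvalue of any $T_j$, we have $f_{i,t}(T)\to f_i(A)$ as $t\to1$.
\end{proof}

\subsection{Univariate bases and their triangular factors}
For $\beta>0$, let $l_n^{\alpha,\beta}(x)=e^{-\beta x/2}\mathcal L_n^\alpha(\beta x)$ be the generalized Laguerre functions. Let $P_n$ be the Legendre polynomials and $\mathcal H_n$ the orthonormal Hermite functions. We use the following orthonormal systems $\{\phi_n\}_{n\ge0}$, each with an upper triangular matrix $A$. Entries that are not listed are zero.

\smallskip
\noindent\emph{Type $L_r$, $r\in\N$.} On $(0,\infty)$, let $\phi_n=x^rl_n^{2r,\beta}/\|x^rl_n^{2r,\beta}\|$. With $\omega_n=\binom{n+2r}{n}$, put
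\[
A_{nn}=\beta/2,\qquad A_{mn}=p_mq_n\quad(m<n),\qquad p_m=\beta\sqrt{\omega_m},\quad q_n=1/\sqrt{\omega_n}.
\]
The span of $\phi_0,\dots,\phi_N$ is that of the functions $l_n^{-r,\beta}$, $r\le n\le N+r$, used in \cite{LWL}.

\smallskip
\noindent\emph{Types $P_0$ and $P_1$.} On $(-1,1)$, put $A_{mn}=p_mq_n$ if $m\le n$ and $n-m$ is even. For type $P_0$,
\[
\phi_n=q_nP_n,\qquad p_m=2\sqrt{\max\{m-\tfrac12,0\}},\qquad q_n=\sqrt{n+\tfrac12}.
\]
For type $P_1$, we take $\phi_n=q_n(1-x^2)P''_{n+2}$ and
\[
p_m=2(m+1)(m+2)\sqrt{m+\tfrac32},\qquad q_n^2=\frac{n+5/2}{(n+1)(n+2)(n+3)(n+4)}.
\]
For these two types we set $\beta=1$.

\smallskip
\noindent\emph{Type $H$.} On $\mathbb R$, let $\phi_n=\sqrt\beta\,\mathcal H_n(\beta x)$ and
\[
A_{nn}=\beta\sqrt{\lceil n/2\rceil+\tfrac12},\qquad A_{n,n+2}=p_n=-\beta\sqrt{\lfloor n/2\rfloor+1},\qquad q_n=1.
\]

Types $L_1$ and $P_1$ carry Dirichlet conditions, and $L_0$ and $P_0$ natural ones. Type $L_r$ with $r\ge2$ occurs only in Section \ref{sec:high}.

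\begin{lemma}\label{lm:1d}
Each of these matrices is admissible and satisfies $|A_{mn}|\lesssim\beta(n+1)$. Let $u=\sum c_n\phi_n$ be a finite sum. For type $L_r$, the function $-x^r\partial_x(x^{-r}u)$ has coefficients $Ac$. For types $L_0$, $L_1$, $P_0$, $P_1$ and $H$,
\begin{equation}\label{eq:iso}
\|u'\|=\|Ac\|.
\end{equation}
\end{lemma}
\begin{proof}
The bound on the entries follows from their definition. We use the standard identities in \cite{Szego}.

For type $L_r$, the square of the norm of $x^rl_n^{2r,\beta}$ is proportional to $\omega_n$, and
\begin{equation}\label{eq:der}
-\partial_xl_n^{\alpha,\beta}=\frac\beta2\,l_n^{\alpha,\beta}+\beta\sum_{m<n}l_m^{\alpha,\beta}.
\end{equation}
This identifies $Ac$ and gives \eqref{eq:iso} for $r=0$. For $r=1$, write $u=xv$ and note that $\|u'\|^2=\|xv'\|^2+\int_0^\infty(xv^2)'dx=\|xv'\|^2$.

The integral $\int_{-1}^1P_n'P_l\,dx$ equals $2$ if $n-l$ is positive and odd, and vanishes otherwise. For type $P_0$, the number $(Ac)_m$, $m\ge1$, is thus the coefficient of $u'$ with respect to the normalized $P_{m-1}$. Next, integration by parts and the Legendre equation give
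\[
-\int_{-1}^1\big((1-x^2)P''_{n+2}\big)'P_l\,dx=\int_{-1}^1(1-x^2)P_l'P''_{n+2}\,dx=l(l+1)\int_{-1}^1P'_{n+2}P_l\,dx .
\]
For type $P_1$, the number $-(Ac)_m$ is thus the coefficient of $u'$ with respect to the normalized $P_{m+1}$, and $u'$ has mean zero. This proves \eqref{eq:iso} in both cases. For type $H$, the matrix $A^TA$ has entries $\beta^2(n+\frac12)$ at $(n,n)$ and $-\frac12\beta^2\sqrt{(n+1)(n+2)}$ at $(n,n+2)$ and $(n+2,n)$. It is therefore the Hermite stiffness matrix.

It remains to check that $A+A^T$ is positive semidefinite. For the Laguerre and Legendre types, $t_m=p_m/q_m$ is nonnegative and nondecreasing, so the matrix $\Gamma=(q_mq_nt_{\min(m,n)})$ is positive semidefinite. For type $L_r$ we have $A+A^T=\Gamma$. For the Legendre types, $A+A^T$ splits into its even and odd blocks, and on each block it equals $\Gamma+\operatorname{diag}(p_nq_n)$. For type $H$, it is diagonally dominant because $2\sqrt{m+1/2}\ge\sqrt m+\sqrt{m+1}$.
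\end{proof}

The next lemma separates the lowest mode from the others. Let $A'=(A_{mn})_{m,n\ge1}$, which is admissible after a shift of the index. Let $A^\flat=A_{00}\oplus A'$, so that $A^\flat$ is $A$ with the off-diagonal entries of row $0$ deleted. Put $\vartheta=\beta$ for types $L_0$ and $H$, and $\vartheta=0$ for types $L_1$, $P_0$ and $P_1$.

\begin{lemma}\label{lm:flat}
For these five types and all finitely supported $c$,
\[
\|Ac\|\le3\|A^\flat c\|+\vartheta\|c\|,\qquad\|A^\flat c\|\le3\|Ac\|+\vartheta\|c\|.
\]
\end{lemma}
\begin{proof}
The sequences $Ac$ and $A^\flat c$ share the entries $y=((Ac)_m)_{m\ge1}$, and their entries with index $0$ differ by $\delta=\sum_{n\ge1}A_{0n}c_n$. It suffices to show that $|\delta|\le2\|y\|+\vartheta\|c\|$. For types $P_0$, $P_1$, $L_0$ and $H$ this is clear, since $\delta$ equals
\[
0,\qquad (p_0/p_2)y_2,\qquad y_1+\beta c_1/2,\qquad-\beta c_2,
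\]
respectively. For type $L_1$, put $t_m=\sum_{n\ge m}q_nc_n$. Then $y_m=\frac12\beta\sqrt{\omega_m}(t_m+t_{m+1})$, and hence
\[
\delta=\beta t_1=2\sum_{m\ge1}(-1)^{m-1}y_m/\sqrt{\omega_m}.
\]
Since $\sum_{m\ge1}1/\omega_m=1$, the Cauchy--Schwarz inequality gives $|\delta|\le2\|y\|$.
\end{proof}

\subsection{Tensor products}
Give each variable $x_j$ one of the five types in Lemma \ref{lm:flat}, with parameters $\beta_j$, $\vartheta_j$ and matrix $A_j$. Let $\Omega$ be the product of the corresponding intervals, and $\phi_\nu$ the tensor products of the univariate functions. The spectral space of a lower set is
\[
X_\Theta=\operatorname{span}\{\phi_\nu:\nu\in\Theta\}.
\]
The closure $V$ of the union of these spaces in $H^1(\Omega)$ is the usual Sobolev space, with Dirichlet conditions on the sides of type $L_1$ and $P_1$.

Fix arbitrary positive numbers $\gamma,a_1,\dots,a_d$. By \eqref{eq:iso}, the function $u=\sum c_\nu\phi_\nu$ has energy
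\begin{equation}\label{eq:E}
E(u):=\gamma\|u\|^2+\sum_{j=1}^da_j\|\partial_ju\|^2=\gamma\|c\|^2+\sum_{j=1}^da_j\|A_jc\|^2.
\end{equation}
For general $u\in V$, the arrays $A_jc$ and $A_j^\flat c$ are defined by continuity. The parameters enter the operation counts only through the logarithm of
\[
\tau=\max\big\{1,\ \max_j\beta_j\sqrt{a_j/\gamma}\big\}.
\]

A family $\{\psi_\nu\}_{\nu\in\N^d}$ is \emph{hierarchical} if $\{\psi_\nu\}_{\nu\in\Theta}$ is a basis of $X_\Theta$ for every lower set $\Theta$.

\section{Diagonalized spectral methods}
For $d=1$, $a_1=1$ and type $L_0$, integration by parts gives
\[
\|(\sqrt\gamma+A)c\|^2=\gamma\|u\|^2+\|u'\|^2+\sqrt\gamma\,u(0)^2 .
\]
Up to normalization, the columns of $(\sqrt\gamma+A)^{-1}$ are therefore the Sobolev orthogonal functions of \cite{LWL} with Robin parameter $\sqrt\gamma$. In several variables the resolvent of $\sum_jA_j$ cannot play this role, because its symbol does not decay on the set $\sum_js_j=0$. We replace it by a product over all scales.

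\subsection{A scalar factorization}
For $s\in\HH^d$, let $\sigma=\sum_js_j$ and $\rho=(|\sigma|^2+\sum_j|s_j|^2)^{1/2}$. With $h_i=(2/3)^i$, define
\begin{equation}\label{eq:G}
M(s)=\frac1{(1+\sigma)^2}\prod_{j=1}^d\frac1{(1+s_j)^2},\qquad
G_K(s)=\prod_{i=0}^{K-1}\frac{2+M(h_is)}3,\qquad G=\lim_{K\to\infty}G_K.
\end{equation}

\begin{lemma}\label{lm:symbol}
The functions $G$ and $F=1/G$ are holomorphic near $\HH^d$. There are functions $g_1,\dots,g_d$, holomorphic near $\HH^d$, such that on $\HH^d$
\begin{equation}\label{eq:symbol}
|G(s)|\simeq\frac1{1+\rho},\qquad F(s)=1+\sum_{j=1}^dg_j(s)s_j,\qquad|g_j(s)|\lesssim1.
\end{equation}
\end{lemma}
\begin{proof}
Since $|1+z|^2\ge1+|z|^2$ for $z\in\HH$,
\begin{equation}\label{eq:M1}
|M(s)|\le\frac1{1+\rho^2},\qquad|\partial_jM(s)|\le4|M(s)|.
\end{equation}
Moreover, for $t\ge0$,
\[
\Big|\frac{d}{dt}M(ts)\Big|=2|M(ts)|\,\Big|\frac\sigma{1+t\sigma}+\sigma-t\sum_j\frac{s_j^2}{1+ts_j}\Big|
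\le\frac{4\rho+2t\rho^2}{1+t^2\rho^2}\le5\rho ,
\]
so that $|1-M(s)|\le5\rho$.

The product defining $G$ converges locally uniformly on the set where $\re\sigma>-1$ and all $\re s_j>-1$. On $\HH^d$, each factor $R_i=(2+M(h_is))/3$ has modulus between $1/3$ and $1$. The estimates for $M$ give
\[
\big|\log|R_i|\big|\le5h_i\rho\quad\text{if }h_i\rho\le1,\qquad
\big|\log|R_i|-\log\tfrac23\big|\le(h_i\rho)^{-2}\quad\text{if }h_i\rho>1.
\]
Summed over the respective ranges of $i$, the right-hand sides are bounded by absolute constants. The number $J$ of indices with $h_i\rho>1$ satisfies $(3/2)^J\simeq1+\rho$. This proves the first relation in \eqref{eq:symbol}, and shows that $F$ is holomorphic near $\HH^d$.

Logarithmic differentiation, \eqref{eq:M1} and $|2+M|\ge1$ yield
\[
|\partial_jF(s)|\le|F(s)|\sum_{i\ge0}\frac{4h_i}{1+h_i^2\rho^2}\lesssim\frac{|F(s)|}{1+\rho}\lesssim1.
\]
Since $F(0)=1$, we may take $g_j(s)=\int_0^1(\partial_jF)(ts)\,dt$.
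\end{proof}

\begin{lemma}\label{lm:op}
Let $B_1,\dots,B_d$ be any admissible matrices, let $\xi$ be finitely supported, and put $c=G(B)\xi$. Then
\begin{equation}\label{eq:op}
\frac1d\|\xi\|^2\lesssim\|c\|^2+\sum_{j=1}^d\|B_jc\|^2\lesssim\|\xi\|^2.
\end{equation}
The same holds for $c=G_K(B)\xi$ and $\xi\in\ell^2(\Theta)$, provided that $12h_K\sum_j\|B_j\|\le1$, where the norms are taken on $\ell^2(\Theta)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:symbol}, $|G|^2+\sum_j|s_jG|^2\lesssim1$ on $\HH^d$. The upper bound follows from Lemma \ref{lm:vn}. The same two lemmas give
\[
\|\xi\|=\|F(B)c\|=\Big\|c+\sum_jg_j(B)B_jc\Big\|\lesssim\|c\|+\sum_j\|B_jc\|,
\]
and the lower bound follows from the Cauchy--Schwarz inequality.

On $\ell^2(\Theta)$, the operator $M_i=M(h_iB)$ is a product of contractive resolvents. Hence $\|M_i\|\le1$ and $\|I-M_i\|\le4h_i\sum_j\|B_j\|$. The factor $(2I+M_i)/3$ is a contraction. Its inverse is $I+(2I+M_i)^{-1}(I-M_i)$, which has norm at most $1+\|I-M_i\|$. Since $\sum_{i\ge K}h_i=3h_K$, the product $T$ of the factors with $i\ge K$ satisfies $\|T\|\le1$ and $\|T^{-1}\|\le e$. Now use $G_K(B)=G(B)T^{-1}$.
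\end{proof}

\subsection{Fourier-like basis functions}
From now on, $B_j=b_jA_j$ with $b_j=\sqrt{a_j/\gamma}$. We assume that $\Theta$ is stored in order of $|\nu|$, with links between neighbouring indices. Square roots count as single operations, and the $O(d)$ operations spent once on the parameters are not counted.

\begin{lemma}\label{lm:cost}
The restriction of $G_K(B)$ to $\ell^2(\Theta)$ and its transpose can be applied in $O(dK|\Theta|)$ operations. This remains true with $A_j'$ in place of $A_j$.
\end{lemma}
\begin{proof}
Each univariate matrix acts by the recurrence
\begin{equation}\label{eq:rec}
(Ac)_m=A_{mm}c_m+p_mt_{m+\iota},\qquad t_m=q_mc_m+\chi\,t_{m+\iota}.
\end{equation}
Here $(\iota,\chi)$ is $(1,1)$ for the Laguerre types, $(2,1)$ for the Legendre types and $(2,0)$ for type $H$. For a set $U$ of directions, we compute $c=(I+h\sum_{j\in U}B_j)^{-1}\xi$ by running through $\Theta$ in order of decreasing $|\nu|$:
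\[
c_\nu=\frac{\xi_\nu-h\sum_{j\in U}b_j\,p^{(j)}_{\nu_j}\,t^{(j)}_{\nu+\iota_je_j}}{1+h\sum_{j\in U}b_j(A_j)_{\nu_j\nu_j}},\qquad
t^{(j)}_\nu=q^{(j)}_{\nu_j}c_\nu+\chi_j\,t^{(j)}_{\nu+\iota_je_j}\quad(j\in U).
\]
All quantities indexed outside $\Theta$ are zero, and the denominator is at least $1$. The cost is $O(|U||\Theta|)$.

The operator $M(h_iB)$ consists of $2d$ such solves with $|U|=1$ and two with $|U|=d$. The transposed systems are solved in the same way, in order of increasing $|\nu|$. For $A'$ one omits the index $m=0$ in \eqref{eq:rec}.
\end{proof}

We define
\begin{equation}\label{eq:psi}
\psi_\nu=\gamma^{-1/2}\sum_{\mu\le\nu}G(B)_{\mu\nu}\,\phi_\mu,\qquad\nu\in\N^d.
\end{equation}
The \emph{truncated basis} is obtained by using $G_K$ in place of $G$. Its \emph{transform} maps the coefficients of a function in that basis to its coefficients in $\{\phi_\nu\}$.

\begin{theorem}\label{th:d}
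For all $d$, $\gamma$, $a_j$ and $\beta_j$, the family \eqref{eq:psi} is a hierarchical Riesz basis of $V$, and
\begin{equation}\label{eq:riesz}
\frac1d\sum_\nu\xi_\nu^2\lesssim E\Big(\sum_\nu\xi_\nu\psi_\nu\Big)\lesssim\sum_\nu\xi_\nu^2.
\end{equation}
The truncated bases are hierarchical too. For a nonempty lower set $\Theta$, the truncated basis with a suitable $K=O(\log(2d\tau|\Theta|))$ satisfies \eqref{eq:riesz} on $\ell^2(\Theta)$. Its transform and the transpose cost $O(d|\Theta|\log(2d\tau|\Theta|))$ operations.
\end{theorem}
\begin{proof}
The operators $G(B)$ and $G_K(B)$ are invertible on each $\ell^2(\Theta)$, since their symbols have no zeros in $\HH^d$. Thus the families are hierarchical. The bounds follow from \eqref{eq:E} and Lemma \ref{lm:op}, and the span of the $\psi_\nu$ is dense in $V$ by the definition of $V$.

Every $\nu\in\Theta$ has $\nu_j<|\Theta|$. The bound on the entries in Lemma \ref{lm:1d} therefore gives $\|B_j\|\lesssim\tau|\Theta|^2$ on $\ell^2(\Theta)$. This determines $K$, and Lemma \ref{lm:cost} gives the cost.
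\end{proof}

We next remove the dependence on $d$. Assume that
\begin{equation}\label{eq:scale}
\sum_{j=1}^da_j\vartheta_j^2\le4\gamma.
\end{equation}
This holds automatically if all variables have type $L_1$, $P_0$ or $P_1$. Otherwise it bounds the scaling factors of the remaining variables, which are at the user's disposal.

For $U\subset\{1,\dots,d\}$, put
\[
\gamma_U=\gamma+\sum_{j\notin U}a_j(A_j)_{00}^2,\qquad B^U=\big(\sqrt{a_j/\gamma_U}\,A_j'\big)_{j\in U}.
\]
The operators $B^U$ act on arrays indexed by $\{\nu:\supp\nu=U\}$, a shifted copy of $\N^{|U|}$. With the symbol \eqref{eq:G} in $|U|$ variables, and $G=1$ for $U=\emptyset$, we define
\begin{equation}\label{eq:psiflat}
\psi^\flat_\nu=\gamma_U^{-1/2}\sum_{\mu\le\nu,\ \supp\mu=U}G(B^U)_{\mu\nu}\,\phi_\mu,\qquad U=\supp\nu.
\end{equation}

\begin{theorem}\label{th:k}
Assume \eqref{eq:scale}. Then \eqref{eq:psiflat} is a hierarchical Riesz basis of $V$. For every nonempty lower set $\Theta$, with $k=k(\Theta)$,
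\begin{equation}\label{eq:rieszk}
\frac1k\sum_{\nu\in\Theta}\xi_\nu^2\lesssim E\Big(\sum_{\nu\in\Theta}\xi_\nu\psi^\flat_\nu\Big)\lesssim\sum_{\nu\in\Theta}\xi_\nu^2.
\end{equation}
The truncated basis with a suitable $K=O(\log(2\tau|\Theta|))$ also satisfies \eqref{eq:rieszk}. Its transform and the transpose cost $O(k|\Theta|\log(2\tau|\Theta|))$ operations.
\end{theorem}
\begin{proof}
Let $E^\flat$ be the last expression in \eqref{eq:E} with $A_j^\flat$ in place of $A_j$. Square the inequalities of Lemma \ref{lm:flat}, multiply by $a_j$, and sum over all lines in direction $j$ and over $j$. By \eqref{eq:scale}, we obtain
\begin{equation}\label{eq:EE}
E\le18E^\flat,\qquad E^\flat\le18E.
\end{equation}
Let $c_U$ be the part of $c$ on the indices with support $U$. The operator $A_j^\flat$ preserves this splitting. It acts on $c_U$ as $A_j'$ if $j\in U$, and as the scalar $(A_j)_{00}$ otherwise. Hence
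\begin{equation}\label{eq:split}
E^\flat(u)=\sum_U\gamma_U\Big(\|c_U\|^2+\sum_{j\in U}\|B_j^Uc_U\|^2\Big).
\end{equation}
After the shift, $\{\nu\in\Theta:\supp\nu=U\}$ is a lower set in $|U|$ variables, and it is empty if $|U|>k$. Apply Lemmas \ref{lm:op} and \ref{lm:cost} to each term of \eqref{eq:split}, as in the proof of Theorem \ref{th:d}. The bound on $K$ follows from $\gamma_U\ge\gamma$ and $k\le|\Theta|$.
\end{proof}

\subsection{Second order boundary value problems}
Let $\cB$ be a symmetric bilinear form on $V$ such that
\begin{equation}\label{eq:ell}
\lambda_1E(v)\le\cB(v,v)\le\lambda_2E(v),\qquad v\in V,
\end{equation}
with $\lambda_1>0$. This covers uniformly elliptic operators $-\nabla\cdot(\mathbf a(x)\nabla)+c(x)$ with bounded measurable coefficients, where $\mathbf a$ is symmetric and $c$ has a positive lower bound. It also covers bounded nonnegative Robin terms. Given $f\in V'$, the solution $u\in V$ and its Galerkin approximation $u_\Theta\in X_\Theta$ are defined by
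\begin{equation}\label{eq:gal}
\cB(u,v)=f(v)\quad(v\in V),\qquad\cB(u_\Theta,v)=f(v)\quad(v\in X_\Theta).
\end{equation}

\begin{theorem}\label{th:solve}
Assume \eqref{eq:scale}. Let $\Theta$ be a lower set with $n\ge2$ elements and interaction order $k$. In the basis of Theorem \ref{th:k}, the stiffness matrix of $\cB$ on $X_\Theta$ has condition number $\lesssim k\lambda_2/\lambda_1$.

For the equation $-\sum_ja_j\partial_j^2u+\gamma u=f$, given the numbers $f(\phi_\nu)$, $\nu\in\Theta$, and $0<\varepsilon\le1/2$, one can compute $\tilde u\in X_\Theta$ with $E(u_\Theta-\tilde u)\le\varepsilon^2E(u_\Theta)$ in
\[
O\big(k^{3/2}\,n\log(\tau n)\log(1/\varepsilon)\big)
\]
operations, where $k\le\min\{d,\log_2n\}$. Without \eqref{eq:scale}, both assertions hold for the basis of Theorem \ref{th:d}, with $k$ replaced by $d$ and $\tau$ by $d\tau$.
\end{theorem}
\begin{proof}
The bound on the condition number follows from \eqref{eq:rieszk} and \eqref{eq:ell}. For the stated equation $\lambda_1=\lambda_2=1$, so the conjugate gradient method in the truncated basis needs $O(\sqrt k\log(1/\varepsilon))$ steps. Each step applies the transform, its transpose, and the matrix
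\[
\gamma I+\sum_ja_jA_j^TA_j=\gamma_\emptyset I+\sum_ja_j\big(A_j^TA_j-(A_j)_{00}^2I\big)
\]
on $\ell^2(\Theta)$. The $j$-th term on the right vanishes on those lines in direction $j$ that meet $\Theta$ in a single point. On any other line, at least half of the points have $\nu_j>0$. These lines, over all $j$, therefore contain at most $2\sum_{\nu\in\Theta}|\supp\nu|\le2kn$ points. By \eqref{eq:rec}, the matrix is applied in $O(kn)$ operations. Theorems \ref{th:k} and \ref{th:d} now give the counts.
\end{proof}

If $S$ is the stiffness matrix in Theorem \ref{th:solve}, the functions $\sum_{\mu\in\Theta}(S^{-1/2})_{\mu\nu}\psi^\flat_\mu$ are exactly orthonormal for $\cB$. They fully diagonalize \eqref{eq:gal} on the given set $\Theta$. With $\kappa=k\lambda_2/\lambda_1$, a Chebyshev expansion of $t^{-1/2}$ applies $S^{-1/2}$ to relative accuracy $\varepsilon$ using $O(\sqrt\kappa\log(2\kappa/\varepsilon))$ products with $S$. This orthonormal basis depends on $\Theta$, and Section \ref{sec:lower} shows that such a dependence is unavoidable.

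\subsection{Higher order boundary value problems}\label{sec:high}
Let $r\ge1$, $\Omega=(0,\infty)^d$ and $a_j=1$. Let each variable have type $L_0$ or type $L_r$, the latter imposing $r$ Dirichlet conditions. The energy for equations of order $2r$ is
\[
E_r(u)=\sum_{l=0}^r\binom rl\gamma^{r-l}\sum_{j_1,\dots,j_l=1}^d\|\partial_{j_1}\cdots\partial_{j_l}u\|^2.
\]

\begin{theorem}
The functions $\psi_\nu^{(r)}=\gamma^{-r/2}\sum_{\mu\le\nu}(G(B)^r)_{\mu\nu}\phi_\mu$ form a hierarchical family, and
\[
C_r^{-1}d^{-r}\sum_\nu\xi_\nu^2\le E_r\Big(\sum_\nu\xi_\nu\psi^{(r)}_\nu\Big)\le C_r\sum_\nu\xi_\nu^2,
\]
where $C_r$ depends only on $r$. On a lower set, $G$ may be replaced by $G_K$ as in Theorem \ref{th:d}, at $r$ times the cost stated there.
\end{theorem}
\begin{proof}
Consider first one variable of type $L_r$, and let $0\le l\le r$. With $w=x^{-l}u$ and $D=x\partial_x$,
\[
\partial_x^lu=\prod_{i=1}^l(D+i)w,\qquad x^r\partial_x^l(x^{-r}u)=\prod_{i=1}^l(D+i-r)w.
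\]
The Mellin transform is unitary on $L^2(0,\infty)$ and turns $D$ into multiplication by a variable on the line $\re z=-1/2$. The two polynomials above have the same degree and no zeros on this line. By Lemma \ref{lm:1d}, the norms $\|\partial_x^lu\|$ and $\|A^lc\|$ are therefore equivalent, with constants depending only on $r$. For type $L_0$ they are equal.

Each derivative in $E_r$ involves at most $r$ variables. With $B_0=I$, the energy $E_r(u)$ is thus equivalent to
\[
\gamma^r\sum_{j_1,\dots,j_r=0}^d\|B_{j_1}\cdots B_{j_r}c\|^2,
\]
again with constants depending only on $r$. Since $G(B)$ and $G_K(B)$ commute with all $B_j$, the result follows from $r$ applications of Lemma \ref{lm:op}.
\end{proof}

\section{Convergence analysis}
We return to second order problems.

\subsection{Projections}
For $u=\sum_\nu\xi_\nu\psi_\nu\in V$, define $\pi_\Theta u=\sum_{\nu\in\Theta}\xi_\nu\psi_\nu$. These are projections onto $X_\Theta$, and $\pi_\Theta\pi_{\Theta'}=\pi_{\Theta\cap\Theta'}$. In terms of the classical expansion $u=\sum c_\nu\phi_\nu$, put
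\[
\mathcal E_\nu(u)=\gamma c_\nu^2+\sum_{j=1}^da_j(A_jc)_\nu^2,\qquad T_\Theta(u)=\sum_{\nu\notin\Theta}\mathcal E_\nu(u).
\]
If all variables have type $L_0$, for example, then
\[
T_\Theta(u)=\gamma\min_{v\in X_\Theta}\|u-v\|^2+\sum_ja_j\min_{v\in X_\Theta}\|\partial_ju-v\|^2.
\]
The next theorem then says that one element of $X_\Theta$ approximates $u$ and its first derivatives simultaneously, almost as well as they can be approximated separately. We define $\pi_\Theta^\flat$ and $T_\Theta^\flat$ in the same way from $\psi_\nu^\flat$ and $A_j^\flat$.

\begin{theorem}\label{th:proj}
For every $u\in V$ and every lower set $\Theta$,
\begin{equation}\label{eq:proj}
T_\Theta(u)\le\min_{v\in X_\Theta}E(u-v)\le E(u-\pi_\Theta u)\lesssim d\,T_\Theta(u).
\end{equation}
If \eqref{eq:scale} holds, then also
\begin{equation}\label{eq:projk}
T^\flat_\Theta(u)\lesssim\min_{v\in X_\Theta}E(u-v)\le E(u-\pi^\flat_\Theta u)\lesssim k(\Theta)\,T^\flat_\Theta(u).
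\end{equation}
\end{theorem}
\begin{proof}
By continuity, we may assume that $c$ is finitely supported. Since the $A_j$ preserve $\ell^2(\Theta)$, every $v\in X_\Theta$ satisfies $T_\Theta(u)=T_\Theta(u-v)\le E(u-v)$.

Let $Q$ set the entries indexed by $\Theta$ to zero. Since $g_j(B)$ preserves $\ell^2(\Theta)$, we have $Qg_j(B)=Qg_j(B)Q$. From $\xi=\sqrt\gamma F(B)c$ and \eqref{eq:symbol},
\[
Q\xi=\sqrt\gamma\,Qc+\sum_j\sqrt{a_j}\,Qg_j(B)\,QA_jc.
\]
Lemma \ref{lm:vn} and the Cauchy--Schwarz inequality give $\|Q\xi\|^2\lesssim d\,T_\Theta(u)$. By \eqref{eq:riesz}, $E(u-\pi_\Theta u)\lesssim\|Q\xi\|^2$. This proves \eqref{eq:proj}.

For \eqref{eq:projk}, we use \eqref{eq:EE} and treat each term of \eqref{eq:split} separately. If $U$ is the support of an index in $\Theta$, the preceding argument applies in $|U|\le k(\Theta)$ variables. Otherwise the term contributes in full to $T^\flat_\Theta(u)$ and to $E^\flat(u-v)$ for every $v\in X_\Theta$.
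\end{proof}

\subsection{Error of the Galerkin method}
A convergence rate along a family of index sets can be encoded by a weight $g:\N^d\to(0,\infty)$ that is nondecreasing in each index and has finite level sets $\Theta_t=\{\nu:g(\nu)\le t\}$. For example, powers of $\prod_j(1+\nu_j)$ give algebraic rates on hyperbolic crosses, and $e^{\sqrt{|\nu|}}$ gives a root-exponential rate in the total degree.

\begin{theorem}\label{th:conv}
Let $u$ and $u_\Theta$ solve \eqref{eq:gal}. For every lower set $\Theta$,
\begin{equation}\label{eq:conv}
\lambda_1T_\Theta(u)\le\cB(u-u_\Theta,u-u_\Theta)\lesssim d\lambda_2\,T_\Theta(u).
\end{equation}
Consequently, for every weight $g$ as above,
\[
\lambda_1\sum_\nu g(\nu)\mathcal E_\nu(u)\le\int_0^\infty\cB(u-u_{\Theta_t},u-u_{\Theta_t})\,dt\lesssim d\lambda_2\sum_\nu g(\nu)\mathcal E_\nu(u).
\]
\end{theorem}
\begin{proof}
The function $u_\Theta$ minimizes $\cB(u-v,u-v)$ over $X_\Theta$. Thus \eqref{eq:conv} follows from \eqref{eq:ell} and \eqref{eq:proj}. Take $\Theta=\Theta_t$, with $u_\emptyset=0$, and integrate in $t$. An index $\nu$ lies outside $\Theta_t$ exactly when $t<g(\nu)$.
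\end{proof}

Hence the error integral is finite if and only if $\sum_\nu g(\nu)\mathcal E_\nu(u)<\infty$. This identifies the function space for each rate and each family of index sets, for all forms satisfying \eqref{eq:ell}.

\section{On the condition numbers}\label{sec:lower}
We finally show that the orders $d$ and $k$ in Theorems \ref{th:d} and \ref{th:k} are optimal among all hierarchical bases, whether or not they have a fast transform.

\begin{theorem}\label{th:lower}
Let all variables have type $L_r$, where $r\in\{0,1\}$ is fixed. Let $a_j=1$, $\beta_j=\beta>0$ and $\gamma>0$. Let $\{\psi_\nu\}$ be any hierarchical family, and let $\kappa(\Theta)$ be the condition number of its Gram matrix for $E$ on $\Theta$.
\begin{itemize}
\item[(i)] If $d\ge2$, the family is not orthogonal for $E$.
\item[(ii)] For $3\le k\le d$,
\[
\sup_{k(\Theta)\le k}\kappa(\Theta)\ge\frac{(k-1)(k-2)}{8k}.
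\]
\end{itemize}
\end{theorem}
\begin{proof}
(i) Write $E(\cdot,\cdot)$ for the inner product associated with $E$. If the family were orthogonal, $\psi_{e_j}$ would be a nonzero multiple of $\phi_{e_j}-\phi_0E(\phi_{e_j},\phi_0)/E(\phi_0)$. We have $E(\phi_{e_1},\phi_{e_2})=0$ and $E(\phi_{e_j},\phi_0)=A_{00}A_{01}\ne0$. Hence $E(\psi_{e_1},\psi_{e_2})\ne0$, a contradiction.

(ii) On indices supported in $\{1,\dots,k\}$, the energy is that of the $k$-dimensional problem with a larger $\gamma$. We may therefore assume $k=d$. After a dilation, we may also assume $\beta=2$. Suppose that $\kappa=\sup_\Theta\kappa(\Theta)$ is finite. The extreme eigenvalues of the Gram matrices are monotone along increasing boxes. After multiplying all $\psi_\nu$ by one constant, we thus have
\begin{equation}\label{eq:ass}
\|\xi\|^2\le E\Big(\sum_\nu\xi_\nu\psi_\nu\Big)\le\kappa\|\xi\|^2 ,
\end{equation}
and $\{\psi_\nu\}$ is a Riesz basis of $V$.

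Put $\omega_\nu=\prod_j\omega_{\nu_j}$ and write functions as $u=\sum_\nu y_\nu\sqrt{\omega_\nu}\,\phi_\nu$. By \eqref{eq:E},
\begin{equation}\label{eq:Ey}
E(u)=\sum_\nu\omega_\nu\Big(\gamma y_\nu^2+\sum_j(D_jy)_\nu^2\Big),\qquad(D_jy)_\nu=y_\nu+2\sum_{m\ge1}y_{\nu+me_j}.
\end{equation}
Fix $0<z<1$ and let $u^*\in V$ have coefficients $y_\nu=z^{|\nu|}$. Expand $u^*=\sum\xi_\nu\psi_\nu$. We estimate $\sum\xi_\nu^2$ from above outside a set of bounded total degree, and from below on a shifted orthant. We then compare the two estimates. We use the notation
\[
s=\frac{1+z}{1-z},\qquad\theta=\sqrt{\gamma/d},\qquad Z=(1-z^2)^{-d},\qquad\Lambda=\frac{(d-1)(d-2)}8s^2,
\]
and
\[
W_n=\sum_{|\nu|=n}\omega_\nu=\binom{n+(2r+1)d-1}{n}.
\]

\emph{Step 1: the upper estimate.} We claim that for every $t\in\N$,
\begin{equation}\label{eq:up}
\sum_{|\nu|\ge t}\xi_\nu^2\le d(\theta+s)^2\sum_{n\ge t}W_nz^{2n}.
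\end{equation}
Let $D$ be the univariate version of $D_j$. Put $\eta_n=z^n$ for $n\ge t$, and determine $\eta_{t-1},\dots,\eta_0$ successively from $((\theta+D)\eta)_n=0$. For $n\ge t$ we have $((\theta+D)\eta)_n=(\theta+s)z^n$. With $Y_n=\sum_{m\ge n}\eta_m$,
\[
\sum_nW_n\eta_n(D\eta)_n=\sum_nW_n(Y_n^2-Y_{n+1}^2)\ge0,
\]
because $W_n$ is nondecreasing. Let $v$ have coefficients $y_\nu=\eta_{|\nu|}$. Then $(D_jy)_\nu=(D\eta)_{|\nu|}$ for every $j$, and so
\[
E(v)=d\sum_nW_n\big(\theta^2\eta_n^2+(D\eta)_n^2\big)\le d\sum_nW_n\big((\theta+D)\eta\big)_n^2=d(\theta+s)^2\sum_{n\ge t}W_nz^{2n}.
\]
Since $u^*-v\in X_{\{|\nu|<t\}}$, the functions $u^*$ and $v$ have the same $\psi_\nu$-coefficients for $|\nu|\ge t$. Now \eqref{eq:ass} gives \eqref{eq:up}.

\emph{Step 2: an integral on the torus.} On $\mathbb T^d$ with normalized measure, define
\[
g=\prod_j\frac1{1-z\zeta_j},\qquad\alpha_j=\frac{1+\zeta_j}{1-\zeta_j},\qquad w=\gamma+\sum_j|\alpha_j|^2.
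\]
The density $|g|^2/Z$ is a product of Poisson kernels. With respect to it, the variables $\operatorname{Im}\alpha_j$ are independent and have the Cauchy distribution with scale $s$.

For $x>0$ we have $\arctan x\le2x\arctan(1/x)$. Indeed, $\arctan(1/x)\ge\frac\pi4\min\{1,1/x\}$ and $\arctan x\le\min\{x,\pi/2\}$. Since the two arctangents sum to $\pi/2$, it follows that
\[
\mathbb P(|\alpha_j|<s/x)=\frac2\pi\arctan\frac1x\le\frac1{1+x/2}.
\]
Consequently,
\begin{equation}\label{eq:cauchy}
\int_{\mathbb T^d}\frac{|g|^2}w\le Z\,\mathbb E\Big[\frac1{\max_j|\alpha_j|^2}\Big]\le\frac Z{s^2}\int_0^\infty\frac{2x\,dx}{(1+x/2)^d}=\frac Z\Lambda.
\end{equation}

\emph{Step 3: the lower estimate.} We claim that for every $0<\varepsilon<1/4$ there is an $L$ such that
\begin{equation}\label{eq:low}
\kappa\sum_{\nu\ge\mu}\xi_\nu^2\ge(1-4\varepsilon)\Lambda Z\,\omega_\mu z^{2|\mu|}\qquad\text{whenever }\min_j\mu_j\ge L.
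\end{equation}
The functions $f_j=g\overline{\alpha_j}/((1-\zeta_j)w)$ are bounded, since $2/(1-\zeta_j)=1+\alpha_j$. Define $f_0$ by
\begin{equation}\label{eq:f0}
g=f_0+\sum_{j=1}^d(1+\zeta_j)f_j.
\end{equation}
Then $f_0=\gamma g/w$, and
\[
R:=\frac1\gamma\|f_0\|^2+\sum_{j=1}^d\|(1-\zeta_j)f_j\|^2=\int_{\mathbb T^d}\frac{|g|^2}w.
\]
The Taylor coefficients of $g$ are $g_\nu=z^{|\nu|}$, so $\sum_\nu g_\nu z^{|\nu|}=Z$.

We now replace $g$ by a Taylor polynomial and $f_1,\dots,f_d$ by trigonometric polynomials, and keep \eqref{eq:f0} as the definition of $f_0$. By \eqref{eq:cauchy}, sufficiently close approximations in $L^2$ satisfy
\[
\sum_\nu g_\nu z^{|\nu|}\ge(1-\varepsilon)Z,\qquad R\le(1+\varepsilon)Z/\Lambda.
\]
For a trigonometric polynomial $p=\sum p_\nu\zeta^\nu$, put $\langle y,p\rangle=\sum_\nu p_\nu y_{\mu+\nu}$. Only finitely many exponents $\nu$ occur in $g$, $f_0$, $f_j$ and $\zeta_jf_j$. Choose $L$ so that $\min_j\mu_j\ge L$ implies $\mu+\nu\in\N^d$ and $\omega_{\mu+\nu}\ge(1-\varepsilon)\omega_\mu$ for all of them.

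Let $v$ differ from $u^*$ by a finite combination of the $\phi_\nu$ with $\nu\not\ge\mu$, and let $y$ be its coefficient array. The identity $(D_jy)_\nu-(D_jy)_{\nu+e_j}=y_\nu+y_{\nu+e_j}$ and \eqref{eq:f0} give
\[
(1-\varepsilon)Zz^{|\mu|}\le\langle y,g\rangle=\langle y,f_0\rangle+\sum_j\langle D_jy,(1-\zeta_j)f_j\rangle.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:Ey}, the square of the right-hand side is at most $R\,E(v)/((1-\varepsilon)\omega_\mu)$. Hence
\[
E(v)\ge\frac{(1-\varepsilon)^3}{1+\varepsilon}\Lambda Z\omega_\mu z^{2|\mu|}\ge(1-4\varepsilon)\Lambda Z\omega_\mu z^{2|\mu|}.
\]
The set $\{\nu:\nu\not\ge\mu\}$ is downward closed, so $\sum_{\nu\ge\mu}\xi_\nu\psi_\nu$ is a limit in $V$ of such functions $v$. Now \eqref{eq:ass} gives \eqref{eq:low}.

\emph{Step 4: comparison.} Sum \eqref{eq:low} over all $\mu$ with $|\mu|=t$ and $\min_j\mu_j\ge L$. The weights $\omega_\mu$ of these indices sum to $(1+o(1))W_t$ as $t\to\infty$, because the indices with some $\mu_j<L$ contribute a lower power of $t$.

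A given $\nu$ lies above at most $N_{|\nu|-t}$ such indices, where $N_l=\binom{l+d-1}{l}$ for $l\ge0$ and $N_l=0$ for $l<0$. Since $N_l$ is nondecreasing, \eqref{eq:up} yields
\[
\sum_\nu N_{|\nu|-t}\,\xi_\nu^2=\sum_{l\ge0}(N_l-N_{l-1})\sum_{|\nu|\ge t+l}\xi_\nu^2\le d(\theta+s)^2\sum_{l\ge0}N_lW_{t+l}z^{2t+2l}.
\]
Therefore
\[
(1-4\varepsilon)(1+o(1))\Lambda Z\le\kappa\,d(\theta+s)^2\sum_{l\ge0}N_l\frac{W_{t+l}}{W_t}z^{2l}.
\]
The quotient $W_{t+l}/W_t$ is at most $W_l$ and tends to $1$ as $t\to\infty$. By dominated convergence, the last sum tends to $\sum_lN_lz^{2l}=Z$. Letting $\varepsilon\to0$, we obtain
\[
\kappa\ge\frac{(d-1)(d-2)}{8d}\,\frac{s^2}{(\theta+s)^2}.
\]
Finally let $z\to1$, so that $s\to\infty$.
\end{proof}

For the Dirichlet problem on the orthant, the best condition number that a hierarchical basis can guarantee on all index sets of interaction order at most $k$ is thus of exact order $k$. This holds for every dimension $d\ge k$, every $\gamma>0$ and every scaling factor $\beta>0$, and the basis \eqref{eq:psiflat} attains it.

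\end{document}
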